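\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\OR{{\overline{\mathbb R}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Hyperbolic and parabolic surfaces with a prescribed net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the net of a surface with finitely many singular values, all of them real, is also the net of a hyperbolic surface, provided that it satisfies an isoperimetric inequality $|\partial S|\geq f(|S|)$ with $\sum 1/(nf(n))<\infty$. This condition is sharp. For the square grid the surface can be made symmetric, whereas all labelings of the cosine net are parabolic. This answers two questions of Geyer and Merenkov. We also show that no net with finite-sided cells forces hyperbolic type, and that no quasi-isometry invariant characterizes the nets which force parabolic type.
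\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An open simply connected Riemann surface is \emph{parabolic} or \emph{hyperbolic} according as it can be mapped conformally onto the plane $\C$ or onto the unit disc $\D$. We study how far the type of a surface made of hemispheres is decided by the pattern in which they are glued.

Let $X$ be a topological plane and let $\psi\colon X\to\OC$ be continuous, open and discrete. The pair $(X,\psi)$ is called a \emph{surface spread over the sphere}, and $X$ is given the complex structure in which $\psi$ is holomorphic. The critical and asymptotic values of $\psi$ are its \emph{singular values}. If all of them lie on $\OR=\R\cup\{\infty\}$, the surface belongs to Vinberg's class $\mathcal V$. The embedded graph $\psi^{-1}(\OR)$, with vertices at the critical points, is then its \emph{net}. The complementary components are the \emph{cells}. They come in two colors, according to the half-plane onto which $\psi$ maps them. \emph{Throughout the paper, nets are infinite and each cell has finitely many edges.}

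The \emph{dual graph} $\Gamma$ has the cells as its vertices, and we identify its edges with those of the net. It is connected and bipartite. Its bounded faces correspond to the vertices of the net. Its unbounded faces correspond to \emph{ideal vertices}, where edges of the net meet at infinity. From now on ideal vertices are counted among the vertices, so that each edge has two ends and each cell has as many corners as edges.

A \emph{labeling} gives each edge $e$ a length $\theta(e)\in(0,2\pi)$ in such a way that every cell has perimeter $2\pi$. Gluing hemispheres along arcs of these lengths produces a surface of class $\mathcal V$ with the given net, and we call the labeling parabolic or hyperbolic according to the type of this surface. Instead of the lengths one may prescribe the values of $\psi$ at the vertices. The values at the corners of a cell must then be distinct points of $\OR$, in the cyclic order dictated by the color of the cell. Only nets that have a labeling are considered.

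The problem of deciding which nets determine the type goes back to Vinberg~\cite{V}; see also the survey~\cite{E}. By the theorem of MacLane~\cite{M} and Vinberg~\cite{V}, a labeling of the cosine net $\cos^{-1}(\R)$ is parabolic if both ideal vertices have the value $\infty$. Geyer and Merenkov~\cite{GM} found a hyperbolic labeling of the square grid, which is the net of a Weierstrass function. More recently Iofin~\cite{I} proved that certain random labelings of the square grid are almost surely parabolic. Two questions were left open in~\cite{GM}. Can a hyperbolic labeling of the square grid be symmetric in a line? Does the cosine net remain parabolic when its ideal vertices have different values?

Our main result shows that hyperbolic labelings exist under a very weak geometric hypothesis. A surface belongs to the Speiser class $\mathcal S$ if $\psi$ is a covering over the complement of a finite set. We call the net of a surface in $\mathcal S\cap\mathcal V$ a \emph{Speiser net}. Its dual graph is the Speiser graph of the surface with the two-sided faces collapsed; see~\cite{N}. Fix a cell $o$. For a set $S$ of cells, let $\partial S$ be the set of edges that separate a cell in $S$ from a cell not in $S$.

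\begin{theorem}\label{T:main}
Let $f$ be a positive nondecreasing function with
\begin{equation}\label{E:series}
\sum_{n=1}^\infty\frac1{nf(n)}<\infty .
\end{equation}
Suppose that a Speiser net satisfies $|\partial S|\geq f(|S|)$ for every finite connected set $S$ of cells containing $o$. Then it has a hyperbolic labeling. The values at the vertices can be taken to be positive integers.
\end{theorem}

Doubly periodic Speiser nets satisfy the hypothesis with $f(n)=c\sqrt n$. Thus the theorem applies to the net of every elliptic function with real critical values. But already $f(n)=c\log^{1+\varepsilon}(n+1)$ is enough. For comparison, Thomassen's criterion~\cite{T} for the transience of $\Gamma$, from which we borrow the form of the hypothesis, requires $\sum f(n)^{-2}<\infty$. For the square grid our construction is explicit, and it answers the first question of~\cite{GM}.

\begin{theorem}\label{T:square}
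The square grid has a hyperbolic labeling that is symmetric in both coordinate axes. Consequently there is an even real meromorphic function in $\D$, with all singular values on $\OR$, whose net is homeomorphic to the square grid.
\end{theorem}

The next theorem goes in the opposite direction and is not restricted to Speiser nets. Let $V(r)$ be the number of edges of $\Gamma$ that have an endpoint within distance $r$ of $o$. We give the set of labelings the topology of pointwise convergence of $\theta$.

\begin{theorem}\label{T:par}
{\rm(a)} If $\sum_r 1/V(r)=\infty$, then every labeling is parabolic.

{\rm(b)} For every net, the parabolic labelings contain a dense $G_\delta$ subset of the set of all labelings.
\end{theorem}

The dual graph of the cosine net is a ladder, so $V(r)=O(r)$, and part~(a) answers the second question of~\cite{GM} affirmatively. Part~(b) shows that a net which determines the type can only determine the parabolic type.

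Theorems~\ref{T:main} and~\ref{T:par}(a) match on the following family. Let $w(0),w(1),\dots$ be integers with $w(0)=1$ and $0\leq w(j+1)-w(j)\leq1$. Glue two copies of $\bigcup_{j\geq0}[j,j+1]\times[0,w(j)]$ along their boundaries. Project one copy by a Weierstrass function whose net is the unit grid, and the other by its complex conjugate. This defines a Speiser net $N_w$.

\begin{corollary}\label{C:sharp}
The net $N_w$ has a hyperbolic labeling if and only if
\[
\sum_{j=1}^\infty\frac1{jw(j)}<\infty .
\]
Theorem~\ref{T:main} fails for $f(n)=c\log(n+1)$ with small $c>0$.
\end{corollary}

One might hope to extend this to a criterion for all Speiser nets, in terms of growth, isoperimetry, recurrence or some other large-scale property of $\Gamma$. This is impossible.

\begin{theorem}\label{T:twins}
There are two Speiser nets such that all labelings of the first are parabolic, the second has a hyperbolic labeling, and the dual graph of the second is obtained from that of the first by subdividing some edges once.
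\end{theorem}

Theorem~\ref{T:main} is proved in two steps. In Section~\ref{S:raise} we assume that the net carries a kind of polar coordinates, and we move the critical values along many radial ridges towards $\infty$. This already gives Theorem~\ref{T:square}. The side of a ridge of length $\ell$ has resistance $O(\log\ell)$, like the half-planes in Doyle's extended Speiser graph~\cite{Do}, and the resulting corrugated surface is reminiscent of Osserman's hyperbolic graph over the plane~\cite{O}. In Section~\ref{S:flow} we obtain the coordinates from the isoperimetric inequality. Section~\ref{S:par} contains the proofs of Theorem~\ref{T:par} and Corollary~\ref{C:sharp}, and Section~\ref{S:twins} that of Theorem~\ref{T:twins}.

We use only one criterion of type. For a compact set $K\subset X$ with nonempty interior, let $\capa K$ be the infimum of the Dirichlet integrals $D(F)=\int_X|\nabla F|^2$ over compactly supported Lipschitz functions $F$ with $F=1$ on $K$. Then $X$ is hyperbolic if and only if $\capa K>0$.

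We do not obtain a necessary and sufficient condition that covers all irregular nets. By Theorem~\ref{T:twins}, such a condition would have to involve their fine combinatorics. We also leave open what should replace Theorem~\ref{T:main} for nets that are not Speiser nets.

\section{Raising critical values along ridges}\label{S:raise}

In this section and the next we fix a Speiser net, and a labeling of it that takes only $q$ values at the vertices. Number these values $1,\dots,q$ in their cyclic order on $\OR$. The number of the value at $v$ is the \emph{rank} $\rho(v)$. A cell has at most $q$ corners. When its boundary is traversed in the direction of increasing $\psi$, the rank increases along all edges but one, which we call its \emph{closing edge}. A path in the net is \emph{ascending} if the rank increases at each step. Such a path has at most $q-1$ edges, and may have none. Constants denoted by $C$ in this section depend only on $q$.

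A \emph{polar system} consists of finite sets of cells $S_{k_0}\subset S_{k_0+1}\subset\cdots$ and a function $u$ from the vertices to $\R/\Z$, with the following properties for every $k\geq k_0$.
\begin{itemize}
\item[(P1)] The edges of $\partial S_k$ form a closed path $\gamma_k$ along which $u$ winds once around $\R/\Z$, increasing on each edge by an amount between $2^{-k}$ and $q2^{-k}$.
\item[(P2)] The values of $u$ at the corners of any cell not in $S_k$ lie in an arc of length $q2^{-k}$.
\end{itemize}
By (P1), the path $\gamma_k$ visits no vertex twice, and an edge lies on only finitely many of these paths.

Given a polar system, we define a new labeling. Let $M$ be the least power of $2$ with $M\geq16q^2$, and put
\[
\delta_k=M2^{-k},\qquad p_k(v)=\dist(u(v),\delta_k\Z),\qquad Z_k=S_{k+1}\setminus S_k .
\]
We increase $k_0$ so that $\delta_{k_0}\leq1/8$. A vertex is \emph{interior} to $Z_k$ if all cells at this vertex belong to $Z_k$. A vertex $v$ is \emph{$k$-high} if every vertex on every ascending path from $v$ is interior to $Z_k$ and satisfies $p_k>\delta_k/4$. This can happen for at most one $k$. If it happens for none, $v$ is \emph{low}. In particular, all vertices of all the paths $\gamma_k$ are low. Set
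\[
h(v)=\begin{cases}\rho(v),& v\text{ low},\\ \rho(v)+q+|S_{k+1}|,& v\text{ $k$-high}.\end{cases}
\]
Let $v,v'$ be adjacent with $\rho(v)<\rho(v')$. If $v$ is $k$-high, then so is $v'$. Hence $h(v)<h(v')$ in every case. The values $3^{h(v)}$ are therefore correctly ordered around each cell. They define the \emph{raised labeling}.

\begin{theorem}\label{T:raise}
If $\sum_k2^{-k}\log|S_k|<\infty$, then the raised labeling is hyperbolic.
\end{theorem}

The symmetric example follows at once.

\medskip
{\sc Proof of Theorem~\ref{T:square}.}
The Weierstrass labeling of the grid $\Z^2$ has $q=4$, and the rank of a vertex depends only on the parities of its coordinates. Let $S_k$ consist of the cells in $[-2^{k-3},2^{k-3}]^2$. For $v\neq0$ let $8u(v)$ be the length of the counterclockwise arc from $(1,0)$ to $v/\|v\|_\infty$ on the boundary of $[-1,1]^2$, and put $u(0)=0$. Then $u$ increases by $2^{-k}$ along each edge of $\gamma_k$, and changes by at most $2^{-k}$ along each edge outside $\gamma_k$. So we have a polar system with $|S_k|\leq4^k$, and the raised labeling is hyperbolic.

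The reflections in the axes preserve the ranks and the sets $S_k$. Away from the origin they replace $u$ by $-u$ and by $1/2-u$, so they preserve $p_k$. Hence they preserve $h$. Since they exchange the colors, they induce two distinct commuting anticonformal involutions $s_1,s_2$ of the surface, which fix the vertex $0$ and satisfy $\psi\circ s_i=\overline\psi$. Uniformize so that this vertex becomes $0\in\D$ and $s_1$ becomes $z\mapsto\bar z$. Then $s_1s_2$ becomes $z\mapsto-z$, and $\psi$ becomes real and even.
\qed

\medskip
The proof of Theorem~\ref{T:raise} needs an analytic and a combinatorial lemma. Let $(X,\psi)$ be the surface of the raised labeling. Identify each cell $c$ with the upper half-plane $\HH$ by $\psi$ or $\overline\psi$, and let $K_c\subset c$ be the closed hyperbolic disc of radius $1$ about $i$. For a compactly supported Lipschitz function $F$ on $X$, let $F_c$ be its mean over $K_c$, and let $E(W)$ be its Dirichlet integral over a set $W$ of cells.

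\begin{lemma}\label{L:chain}
Let $W=(c_1,\dots,c_\ell)$ be a sequence of distinct cells, and let $e_i$ be a common edge of $c_i$ and $c_{i+1}$. Suppose that either
\begin{itemize}
\item[(a)] all $e_i$ have a common low end $v$, or
\item[(b)] each $e_i$ has one low end and one end with $h\geq q+\ell$.
\end{itemize}
Then $|F_{c_1}-F_{c_\ell}|^2\leq C\log(\ell+1)E(W)$.
\end{lemma}

{\sc Proof.}
In case (a), take in each cell the half-annulus $\exp(-\ell)<|\psi-3^{h(v)}|<1$. Distinct values at vertices differ by more than $1$, so its straight sides lie on the two edges of the cell at $v$.

In case (b), take the half-annulus $3^q<|\psi|<3^q\exp(\ell)$. The image of $e_i$ contains the negative axis if $e_i$ is a closing edge, and contains $(3^q,3^{q+\ell})$ otherwise. Different edges of a cell have disjoint images. So for $1<i<\ell$, one straight side of the half-annulus in $c_i$ lies on $e_{i-1}$ and the other on $e_i$.

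In both cases the half-annuli fit together, in a logarithmic coordinate, to form the rectangle $(0,\ell)\times(0,\pi\ell)$. We choose the first coordinate to vanish on the circle of radius $1$ in case (a), and of radius $3^q$ in case (b). Consider the discs of radius $1/4$ centered at $(1/2,\pi/2)$ and $(1/2,\pi\ell-\pi/2)$. The mean of $F$ over either disc differs from its mean over the rectangle by at most $C(\log(\ell+1)E(W))^{1/2}$. This standard estimate follows by applying the Poincar\'e inequality to consecutive dyadic shells around the corner of the rectangle, and then the Cauchy--Schwarz inequality.

As subsets of $\HH$, the two discs are relatively compact and belong to a finite list that depends only on $q$. By the Poincar\'e inequality in $c_1$ and in $c_\ell$, the two means differ from $F_{c_1}$ and $F_{c_\ell}$ by at most $CE(W)^{1/2}$.
\qed

\medskip
A sequence of cells as in (b), possibly a single cell, is called a \emph{wall}. By a \emph{turn at $v$} we mean a step from one cell with the corner $v$ to any other. For $x\in\R/\Z$, let $c_k(x)$ be the cell of $S_k$ adjacent to that edge of $\gamma_k$ along which $u$ passes through $x$; we use half-open arcs to make this unambiguous.

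\begin{lemma}\label{L:route}
For $k\geq k_0$ and $0\leq j<1/\delta_k$ there are a set $U_{k,j}$ of at most $C$ low vertices and a wall $W_{k,j}\subset Z_k$, possibly empty, with the following properties.
\begin{enumerate}
\item If $j\delta_k\leq x<(j+1)\delta_k$, one can go from $c_k(x)$ to $c_{k+1}(x)$, using only cells of $S_{k+1}$, by at most $C$ turns at vertices of $U_{k,j}$ and at most one passage along $W_{k,j}$.
\item The walls are pairwise disjoint. For fixed $k$, each vertex belongs to at most three of the sets $U_{k,j}$.
\end{enumerate}
\end{lemma}

{\sc Proof.}
Write $\delta=\delta_k$, $p=p_k$ and $\eta=q^22^{-k}\leq\delta/16$. A \emph{$Z$-edge} is an edge of a cell in $Z_k$. By (P2), $u$ changes by at most $q2^{-k}$ along a $Z$-edge. Let $A$ be the set of corners $v$ of cells in $Z_k$ such that $p>\delta/4$ at all vertices of all ascending paths of $Z$-edges from $v$. Every $k$-high vertex belongs to $A$. Call a $Z$-edge \emph{mixed} if exactly one of its ends is in $A$. If a corner of a cell in $Z_k$ is in $A$, then so are all its corners of greater rank. Hence each cell in $Z_k$ has either no mixed edge or exactly two.

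Let $a\in A$ and $b\notin A$ be the ends of a mixed edge. Then
\[
p(a)>\delta/4,\qquad p(b)\leq\delta/4+(q-1)q2^{-k},\qquad |p(a)-p(b)|\leq q2^{-k}.
\]
So $u(a)$ and $u(b)$ lie within $\eta$ of the set $\delta/4+(\delta/2)\Z$. The $\eta$-neighborhoods of distinct points of this set are at least $6\eta$ apart. Thus a single such point, the \emph{level} of the edge, serves for both ends, and the two mixed edges of a cell have the same level.

Call a path \emph{low} if it consists of fewer than $q$ $Z$-edges, possibly none, and all its vertices are low. Say that a mixed edge is \emph{tied} to $\gamma_k$, or to $\gamma_{k+1}$, if a low path joins one of its ends to a vertex of that curve. We claim that a mixed edge tied to neither curve has one low end and one $k$-high end.

Indeed, a corner of a cell in $Z_k$ is either low or $k$-high, so $b$ is low. Suppose that $a$ is not $k$-high. Since $a\in A$, some ascending path from $a$ must reach a vertex that is not interior to $Z_k$. Stop it at the first such vertex. The stopped path consists of $Z$-edges and none of its vertices is $k$-high, so it is low. Its last vertex is a corner both of a cell in $Z_k$ and of a cell not in $Z_k$, and hence lies on $\gamma_k$ or $\gamma_{k+1}$. This proves the claim.

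Now fix $j$ and put $x_j=(j+1/4)\delta$. Let $\gamma$ be the shortest subpath of $\gamma_k$ along which $u$ sweeps out $[j\delta,(j+1/2)\delta]$. We include in $U_{k,j}$ all vertices of $\gamma_k$ and $\gamma_{k+1}$ at which $u$ is within $\delta$ of $x_j$. By (P1) there are at most $6M+2$ of them, and they span a subpath of each curve. These subpaths contain $\gamma$ and the edges that define $c_k(x)$ and $c_{k+1}(x)$. If $\gamma$ shares an edge with $\gamma_{k+1}$, turns at these vertices suffice for (1), and we take $W_{k,j}$ empty.

Otherwise $\gamma$ consists of $Z$-edges. Its first vertex has $p\leq q2^{-k}$ and is not in $A$. Its last vertex is in $A$, because $p\geq\delta/2-\eta$ on all ascending paths of $Z$-edges from it. So $\gamma$ has an odd number of mixed edges, and these are exactly the mixed edges of $\gamma_k$ of level $x_j$. Starting from each of them, enter the adjacent cell of $Z_k$, leave it through its other mixed edge, and continue until an edge of $\gamma_k$ or $\gamma_{k+1}$ is reached. No cell is repeated, and the level stays equal to $x_j$. The routes that return to $\gamma_k$ pair off mixed edges of $\gamma$. Therefore some route ends on $\gamma_{k+1}$. Let $e_0,\dots,e_m$ be its mixed edges.

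The edge $e_0$ is tied to $\gamma_k$, and $e_m$ is tied to $\gamma_{k+1}$. Let $e_i$ be the last edge tied to $\gamma_k$, and let $i'\geq i$ be the least index such that $e_{i'}$ is tied to $\gamma_{k+1}$. By the claim and the definition of $h$, the cells between $e_i$ and $e_{i'}$ form a wall $W_{k,j}$, which is empty if $i=i'$. Add to $U_{k,j}$ the vertices of two low paths that tie $e_i$ and $e_{i'}$ to the respective curves. At these vertices $u$ is within $2\eta$ of $x_j$.

To get (1), follow $\gamma_k$, the first low path, the wall, the second low path and $\gamma_{k+1}$. Every edge followed belongs to a cell of $S_{k+1}$, and we pass from one such cell to the next by a turn. As for (2), walls with different $k$ lie in different sets $Z_k$, and walls with the same $k$ have different levels. Finally, $u$ is within $\delta$ of $x_j$ on all of $U_{k,j}$.
\qed

\medskip
{\sc Proof of Theorem~\ref{T:raise}.}
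Let $F=1$ on $K=\bigcup_{c\in S_{k_0}}K_c$. Put
\[
L_k=\bigl(\log(|S_{k+1}|+1)\bigr)^{1/2},\qquad b_k=2^{-k/2}L_k,
\]
so that $\sum b_k^2<\infty$. Let $E(v)$ be the Dirichlet integral of $F$ over all cells with the corner $v$. Then $\sum_vE(v)\leq qD(F)$.

At most two edges at $v$ belong to $\partial S_{k+1}$, and $S_{k+1}$ is finite. So the cells of $S_{k+1}$ at $v$ are consecutive around $v$, even if $v$ is ideal. By Lemma~\ref{L:chain}, a turn between cells of $S_{k+1}$ at a low vertex $v$ changes $F_c$ by at most $CL_kE(v)^{1/2}$. Likewise, a passage along $W_{k,j}$ changes it by at most $CL_kE(W_{k,j})^{1/2}$.

Let $m_k=\int_0^1F_{c_k(x)}\,dx$ and $U_k=\bigcup_jU_{k,j}$. Then $|U_k|\leq C2^k$, and Lemma~\ref{L:route} gives
\begin{equation}\label{E:step}
|m_k-m_{k+1}|\leq C2^{-k}L_k\Bigl(\sum_{v\in U_k}E(v)^{1/2}+\sum_jE(W_{k,j})^{1/2}\Bigr).
\end{equation}
We have $m_{k_0}=1$. Also $m_k=0$ for large $k$, since the support of $F$ meets finitely many cells and each edge lies on finitely many $\gamma_k$. Sum \eqref{E:step} over $k$. Up to the factor $C$, the coefficient of $E(v)^{1/2}$ is $\omega(v)=\sum_{k:\,v\in U_k}2^{-k}L_k$, and
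\[
\sum_v\omega(v)^2=\sum_{k,l}|U_k\cap U_l|\,2^{-(k+l)/2}b_kb_l
\leq C\sum_{k,l}2^{-|k-l|/2}b_kb_l\leq C\sum_kb_k^2 .
\]
The coefficients of the walls satisfy $\sum_{k,j}4^{-k}L_k^2\leq\sum_k b_k^2$, and the walls are disjoint. The Cauchy--Schwarz inequality now yields
\[
1\leq C\Bigl(\sum_kb_k^2\Bigr)^{1/2}D(F)^{1/2}.
\]
Hence $\capa K>0$.
\qed

\section{A polar system from a flow}\label{S:flow}

A \emph{unit flow} from $o$ is an antisymmetric function $\varphi$ on the oriented edges of $\Gamma$ whose net outflow is $1$ at $o$ and $0$ at every other cell. We shall take for $u$ the conjugate function of a flow that is spread as evenly as possible. Such a flow is found by lexicographic minimization, a familiar device in network optimization.

\begin{lemma}\label{L:flow}
Assume the hypotheses of Theorem~\ref{T:main}, and let $2^{k_0}>2q$. There are a unit flow $\varphi$ from $o$ and finite connected sets $o\in S_{k_0}\subset S_{k_0+1}\subset\cdots$ such that
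\begin{enumerate}
\item $\varphi\geq2^{-k}$ on every edge leading from $S_k$ to its complement;
\item $\varphi\leq2^{-k}$ on every oriented edge that starts outside $S_k$.
\end{enumerate}
\end{lemma}

{\sc Proof.}
Merge all cells at distance at least $n$ from $o$ into a single sink, and delete the loops. Consider the unit flows from $o$ to the sink with $|\varphi|\leq1$. They form a nonempty compact set. Choose one for which the list of the numbers $|\varphi(e)|$, in decreasing order, is lexicographically least. There is no oriented cycle on which $\varphi>0$, since we could subtract a small circulation along it. Hence every edge with positive flow lies on a path from $o$ to the sink along which $\varphi>0$.

Let $e$ lead from $x$ to $y$, with $\varphi(e)=s>0$. Let $T$ be the set of vertices of our finite graph that can be reached from $x$ along oriented edges with $\varphi<s$; negative values are allowed. Then $y\notin T$. For otherwise we could divert a small amount of flow from $e$ to a simple path from $x$ to $y$ on which $\varphi<s$. This decreases $|\varphi(e)|$, increases no absolute value that was at least $s$, and keeps the other absolute values below $s$, contradicting minimality.

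Following the flow backwards, we can reach $o$ from $x$, and $y$ from the sink. So $T$ contains $o$ but not the sink. Thus $T$ is a connected set of cells containing $o$ and $x$, and $\varphi\geq s$ on all edges leaving it.

Let $S_k$ be the union of all connected sets that contain $o$, omit the sink, and have $\varphi\geq2^{-k}$ on all edges leaving them. Such sets exist, because some edge at $o$ carries at least $1/q$. The sets $S_k$ are nested and satisfy (1), and the sets $T$ above show that (2) holds.

By (1) we have $|\partial S_k|\leq2^k$, so $f(|S_k|)\leq2^k$. Since $f$ is unbounded by \eqref{E:series}, this leaves finitely many possibilities for $S_k$, independently of $n$. Let $n\to\infty$ along a subsequence on which the flows converge pointwise and each $S_k$ is eventually constant. Both properties pass to the limit.
\qed

\medskip
{\sc Proof of Theorem~\ref{T:main}.}
The flux of $\varphi$ across a closed curve transverse to $\Gamma$ is the winding number of the curve about $o$. So there is a function $u$ on the faces of $\Gamma$, that is, on the vertices of the net, with values in $\R/\Z$, which increases by $\varphi(e)$ when an oriented edge $e$ of $\Gamma$ is crossed from right to left.

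At a cell outside $S_k$ the total outflow is at most $q2^{-k}$, and it equals the total inflow. This gives (P2), and also $2^{-k}\leq\varphi\leq q2^{-k}$ on the edges leaving $S_k$.

No component of $\Gamma\setminus S_k$ is finite, since flow would enter it and none would leave. Hence all edges of $\partial S_k$ lie in the unbounded face of the connected plane graph spanned by $S_k$. The outer boundary of a thin neighborhood of this graph is a Jordan curve that crosses each edge of $\partial S_k$ once and meets no other edge of $\Gamma$. Between two crossings it stays in one face of $\Gamma$. So the edges of $\partial S_k$, in counterclockwise order, form a closed path in the net. The increments of $u$ along it are the outflows from $S_k$, whose sum is $1$. This proves (P1).

Finally, since $f(|S_k|)\leq2^k$,
\[
\sum_k2^{-k}\log|S_k|\leq\sum_k2^{-k}\sum_{n:\,f(n)\leq2^k}\frac1n\leq2\sum_n\frac1{nf(n)}<\infty ,
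\]
and Theorem~\ref{T:raise} applies.
\qed

\section{Collapsing edges}\label{S:par}

We now consider an arbitrary net. A \emph{weak labeling} is a function $\theta$ from the edges to $[0,2\pi]$ with sum $2\pi$ around each cell. The weak labelings form a compact metrizable convex set $\overline\Theta$. The labelings form a $G_\delta$ subset $\Theta$, which is dense by convexity.

Call an edge \emph{fractional} for $\theta$ if $0<\theta(e)<2\pi$. A cell with a fractional edge has at least two, and its other edges have length $0$. Let $G$ be the component of $o$ in the subgraph of $\Gamma$ formed by the fractional edges. Define $V_G(r)$ like $V(r)$, using the edges and the distance of $G$. We call $\theta$ \emph{thin} if $G$ has at least one edge and $\sum_r1/V_G(r)=\infty$.

For $\theta\in\Theta$ we again identify each cell with $\HH$, and we let $\capa\theta$ be the capacity of the closed hyperbolic unit disc $K_o\subset o$ about $i$. This is well defined, because $\theta$ determines $\psi$ up to a rotation about $i$.

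\begin{theorem}\label{T:thin}
Let $\theta^*$ be a thin weak labeling and let $\varepsilon>0$. Then $\theta^*$ has a neighborhood in $\overline\Theta$ in which every labeling $\theta$ satisfies $\capa\theta<\varepsilon$.
\end{theorem}

Theorem~\ref{T:par}(a) is the special case in which $\theta^*$ is itself a labeling.

\medskip
{\sc Proof.}
We use the Thurston metric of the surface of $\theta$ (see~\cite{Du}), which here has the following elementary description. The corners of a cell $c$ span an ideal polygon $\Delta_c\subset\HH$ of area $\pi(\deg c-2)$. It is a single geodesic if $\deg c=2$. The rest of the cell consists of one hyperbolic half-plane for each edge $e$, bounded by a geodesic $g_e$. The two half-planes adjacent to $e$ form, together with $e$, a round disc. The logarithm of a M\"obius map takes this disc onto a Euclidean strip of width $\pi$, and it takes hyperbolic length on the two copies of $g_e$ to Euclidean length.

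The hyperbolic metric on the polygons and the Euclidean metric on the strips thus define a conformal metric on $X$ minus the vertices. Map this space to $\HH$ by the identity on each polygon, and by projecting each strip orthogonally onto its side $g_e$. This map $P$ is $1$-Lipschitz. Put $t=\dist(P(\cdot),i)$. In each strip, the set $\{t\leq s\}$ has area at most $2\pi s$.

Let $G$ be the graph associated with $\theta^*$, and let $Y$ be the union of the polygons and closed strips belonging to its cells and edges. Let $d$ be the function on $Y$ that equals $\dist_G(o,c)$ on $\Delta_c$ and is linear across each strip. Then $r=\max(d,t)$ satisfies $|\nabla r|\leq1$.

The distance from $i$ to $g_e$ is a continuous function of $\theta(e)$, and it tends to $\infty$ as $\theta(e)\to0$. Hence there is an integer $k_1\geq0$ such that $K_o\subset Y$ and $r\leq2^{k_1}$ on $K_o$ for all $\theta$ near $\theta^*$. Fix $k_2>k_1$ and put $R=2^{k_2}$. If $\theta$ is close enough to $\theta^*$, then each of the finitely many cells $c$ of $G$ with $\dist_G(o,c)\leq R$ has two properties.
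\begin{itemize}
\item Every edge $e\notin G$ of $c$ satisfies $\dist(i,g_e)>R$.
\item The part of $\Delta_c$ where $t\leq R$ has area at most $\pi\deg_Gc$.
\end{itemize}
The second holds because, up to rotation, $\Delta_c$ converges to an ideal polygon with $\deg_Gc$ corners as $\theta\to\theta^*$.

By the first property, $\{r\leq R\}$ is a compact subset of the interior of $Y$. By the second, for $1\leq s\leq R$ the set $\{r\leq s\}$ has area at most $2\pi V_G(s)+2\pi sV_G(s)\leq4\pi sV_G(s)$. For $k_1\leq k<k_2$ define
\begin{equation}\label{E:cutoff}
F_k=\min\bigl\{1,\max\{0,2-2^{-k}r\}\bigr\}
\end{equation}
on $Y$, and $F_k=0$ elsewhere. These functions are admissible for $K_o$, and
\[
D(F_k)\leq8\pi2^{-k}V_G(2^{k+1})=:1/\alpha_k .
\]
Their gradients live on disjoint sets, so the weighted mean $\sum\alpha_kF_k/\sum\alpha_k$ has Dirichlet integral at most $1/\sum\alpha_k$. By thinness and Cauchy's condensation test, this is less than $\varepsilon$ if $k_2$ was chosen large enough.
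\qed

\medskip
For Theorem~\ref{T:par}(b) we approximate by surfaces with finitely many singularities, a classical way of producing parabolic surfaces (see~\cite{Vo} and \cite[\S3]{E}). To do this within a given net, we use the usual exchange argument for bipartite matchings.

\begin{lemma}\label{L:dense}
The thin weak labelings are dense in $\overline\Theta$.
\end{lemma}

{\sc Proof.}
Take $\theta\in\Theta$ and a finite set $E_0$ of edges that includes those of $o$. Choose $m$ points on $\OR$, equally spaced in the spherical metric, none of which is the value of $\psi$ at a vertex. Let $\theta_1(e)$ be $2\pi/m$ times the number of these points in $\psi(e)$. This is a weak labeling with $|\theta_1-\theta|\leq2\pi/m$. For large $m$ all edges of $E_0$ are fractional for it.

The weak labelings with values in $(2\pi/m)\Z$ that agree with $\theta_1$ on $E_0$ form a nonempty compact set. Enumerate the edges, and let $\theta^*$ be the lexicographically greatest element of this set. The fractional edges of $\theta^*$ outside $E_0$ contain no cycle and no doubly infinite path of $\Gamma$. Indeed, along such a cycle or path we could alternately add and subtract $2\pi/m$, in either of two ways, and one of them would give a greater element.

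So these edges form a forest without doubly infinite paths. Each leaf of the forest is incident to $E_0$, because no cell has exactly one fractional edge. Each tree of the forest therefore has finitely many leaves, and is a finite tree with at most one ray attached. Only finitely many of the trees meet $E_0$. It follows that $G$ is a finite graph with finitely many rays attached. Thus $V_G(r)=O(r)$, and $\theta^*$ is thin.
\qed

\medskip
{\sc Proof of Theorem~\ref{T:par}(b).}
By Theorem~\ref{T:thin} and Lemma~\ref{L:dense}, for each $n$ there is a dense open set $O_n\subset\overline\Theta$ such that $\capa\theta<1/n$ on $O_n\cap\Theta$. By Baire's theorem, $\Theta\cap\bigcap_nO_n$ is a dense $G_\delta$ set. All its elements are parabolic.
\qed

\medskip
{\sc Proof of Corollary~\ref{C:sharp}.}
Number the rows and columns from $0$, and let $o$ be a cell in column $0$. Then $V(r)\leq8(r+1)w(r)$. If the series diverges, Theorem~\ref{T:par}(a) shows that all labelings are parabolic.

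Let $S\ni o$ be finite and connected. Let $m$ be the last column and $y$ the last row that it meets, in either copy. Then $S$ also meets all earlier rows and columns. In each of the rows $0,\dots,y$, the right edge of a rightmost cell of $S$ belongs to $\partial S$. In each column $j\leq m$ with $w(j)\geq y+2$, so does the upper edge of a topmost cell of $S$. There are at least $w(m)-y-1$ such columns. Hence $|\partial S|\geq w(m)$.

Since $|S|\leq2(m+1)^2$, the isoperimetric inequality holds with
\[
f(n)=w\bigl(\lceil\sqrt{n/2}\,\rceil-1\bigr).
\]
This function satisfies \eqref{E:series} if $\sum1/(jw(j))<\infty$, and then Theorem~\ref{T:main} applies. For the last assertion take $w(j)=1+\lfloor\log(j+1)\rfloor$.
\qed

\section{Subdividing the dual graph}\label{S:twins}

In this section we prove Theorem~\ref{T:twins}. Draw the path $\Z$ on the horizontal axis. For $n\geq1$ mark integers $c_n^1<c_n^2<c_n^3<c_n^4<c_{n+1}^1$. Join $c_n^1$ to $c_n^3$ by an arc above the axis, and $c_n^2$ to $c_n^4$ by an arc below it. We obtain plane bipartite graphs $\Gamma_1$ and $\Gamma_2$ by taking the four successive gaps between the marked integers to be
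\[
2n,\ 1,\ 2n,\ 3\qquad\text{and}\qquad 2n+1,\ 2,\ 2n+1,\ 4,
\]
respectively. So $\Gamma_2$ comes from $\Gamma_1$ by subdividing some edges once.

The two unbounded faces are adjacent, so they have different values in any labeling. After a M\"obius transformation preserving $\OR$, which does not affect the type, the upper one has the value $\infty$ and the lower one the value $0$. Let $a_n$ and $b_n$ be the values of the faces enclosed by the $n$th upper and lower arcs. We may assume that $a_1>0$. In counterclockwise order, the corners of $c_n^1,\dots,c_n^4$ have the values
\[
(a_n,\infty,0),\qquad(a_n,0,b_n),\qquad(\infty,a_n,b_n),\qquad(\infty,b_n,0).
\]
All other cells have two corners. The colors of these four cells are $+,+,-,-$ in $\Gamma_1$ and $+,-,-,+$ in $\Gamma_2$. Hence the labelings are described by
\[
0<b_n<a_n\quad\text{for }\Gamma_1,\qquad b_n<0<a_n\quad\text{for }\Gamma_2 .
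\]
Constant sequences are allowed, so both graphs are dual to Speiser nets.

We use the flat metric $|d\psi/\psi|$ on $X$ minus the zeros and poles, and we put $x=\log|\psi|$. Each cell is a strip of width $\pi$. The cells before $c_1^1$ form a half-plane $\{(x,y):y<0\}$, bounded by an edge $e_0$. Let $B_n$ be the union of the closed cells $c_n^1,\dots,c_{n+1}^1-1$. It consists of $O(n)$ cells, and it is bounded by two edges, each of which separates $X$.

\medskip
{\sc All labelings of $\Gamma_1$ are parabolic.}
Let $\mu=n$ on the part of $B_n$ where $x$ is within $1$ of $\log a_n$ or of $\log b_n$, and let $\mu=1$ elsewhere. We claim that a curve crossing $B_n$ from one boundary edge to the other has $\mu$-length at least $n$.

The curve crosses the strip $c_n^4+1$, so its flat length is at least $\pi$. If it meets one of the levels $x=\log a_n$ and $x=\log b_n$, then it has a subarc of length $1$ on which $\mu=n$. Otherwise it stays over an interval of values of $x$ above which $B_n$ is a metric product of this interval and a level set. It is then at least as long as the level arc joining the two boundary edges. If $x<\log a_n$, this arc passes through the cells $c_n^1,\dots,c_n^2-1$. If $x>\log b_n$, it passes through $c_n^3+1,\dots,c_n^4$. Since $b_n<a_n$, one of these cases occurs, and the arc has length at least $2\pi n$. This proves the claim.

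Let $r$ be the maximum of $|x|$ and the $\mu$-distance to $e_0$. Then $|\nabla r|\leq\mu$. For $R\geq1$, the set $\{r\leq R\}$ meets $B_n$ only if $n(n-1)/2\leq R$. So it is compact, and its $\mu$-area is
\[
O\Bigl(R^2+\sum_{n\leq1+\sqrt{2R}}(nR+n^3)\Bigr)=O(R^2).
\]
The functions \eqref{E:cutoff} therefore have bounded Dirichlet integrals. Their averages over long ranges of $k$ have arbitrarily small Dirichlet integrals, so the surface is parabolic.

\medskip
{\sc A hyperbolic labeling of $\Gamma_2$.}
Take $a_n=1$ and $b_n=-\exp(n^2)$. We exhibit a family of spirals; the mechanism is that of Volkovyski\u{\i}'s hyperbolic weldings~\cite{Vo}, which were also used in~\cite{GM}.

Consider a level curve of $x$ that crosses $e_0$, and its passage from $c_n^1$ to $c_n^4$.
\begin{itemize}
\item If $x<0$, it follows the axis to $c_n^2$ and then the lower arc.
\item If $0<x<n^2$, it follows the upper arc to $c_n^3$, the axis back to $c_n^2$, and then the lower arc.
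\item If $x>n^2$, it follows the upper arc and then the axis.
\end{itemize}
Its length in $B_n$ is $8\pi$ in the second case and $(2n+6)\pi$ in the other two. Arc length along the level curves with $x<0$ extends the coordinate $y$. In this way the three quadrants $\{x<0\}\cup\{y<0\}$ embed in $X$, with the flat metric $dx^2+dy^2$. The cell $c_n^4+1$ meets $\{x<0\}$ in a half-strip $y_n<y<y_n+\pi$, where $y_n\asymp n^2$ and $y_{n+1}-y_n\asymp n$.

For $s=n+\tau$, with $n\geq2$ an integer and $0<\tau<1$, define a curve $\sigma_s$ between the points $(s,0)$ and $(s^2,0)$ of $e_0$. It consists of seven segments. The first three are as follows.
\begin{enumerate}
\item Follow the level $x=s$ into the cell $c_n^4+1$, up to the distance $\pi\tau$ from the side of entry.
\item Follow this strip to the point $(-1-\tau,\,y_n+\pi\tau)$.
\item Keep $x$ fixed and go to $y=y_n+\tau(y_{n+1}-y_n)$.
\end{enumerate}
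The other four are parallel to the axes of the three quadrants. They lead successively to $x=-s^2$, to $y=-s^2$, to $x=s^2$ and to $y=0$.

The first segment has length $O(n+\sum_{m^2<s}m)=O(s)$, and the next two also have length $O(s)$. As $s$ varies, each of these three moves transversally with speed at least $1$. The last four have length $O(s^2)$ and move transversally with speed at least a constant times $s$. Segments of the same kind with different $s$ are disjoint. By the Cauchy--Schwarz inequality and Fubini's theorem, every compactly supported Lipschitz function $F$ satisfies
\[
\int_2^\infty\Bigl(\int_{\sigma_s}|\nabla F|\Bigr)^2\frac{ds}{s}\leq C\,D(F),
\]
with an absolute constant $C$.

Put $g(s)=F(s,0)$ and suppose that $g=1$ on $[2,4]$. The function $g$ vanishes for large $s$, and the measure $ds/(s\log s)$ is invariant under $s\mapsto s^2$. Therefore
\[
\log2=\int_2^\infty\bigl(g(s)-g(s^2)\bigr)\frac{ds}{s\log s}
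\leq\bigl(C\,D(F)\bigr)^{1/2}\Bigl(\int_2^\infty\frac{ds}{s\log^2s}\Bigr)^{1/2}.
\]
The last integral is finite. So $D(F)$ is bounded below by a positive constant, and the surface is hyperbolic.
\qed

\end{document}
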